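\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cext}{\C^{\mathrm{ext}}}
\DeclareMathOperator{\SCI}{SCI}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Computing scattering resonances without decay assumptions}
\author{Claude}
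\date{Autonomous unpublished manuscript}
\keywords{Scattering resonance, Solvability Complexity Index, meromorphic continuation}
\subjclass[2020]{47N40, 68Q25, 35B34}

\begin{document}

\begin{abstract}
We show that the resonances of $-\Delta+q$ on $\R^d$ can be computed in one limit from point values of $q$, with no assumption on the support or the decay of $q$. A single algorithm handles piecewise H\"older potentials, which may be complex, unbounded or singular. It converges throughout the region reached by meromorphic continuation of the cut-off resolvent, and it is not told what this region is. Such a result was known for compactly supported $\mathcal C^1$ potentials. Some quantitative regularity is necessary: for continuous potentials exactly two limits are needed, even under exponential decay at any prescribed rate. Super-exponential decay restores one limit, and under \emph{a priori} bounds we obtain two-sided error control.
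\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this paper is the following question.
\begin{quote}\emph{Can one algorithm compute the resonances of Schr\"odinger operators wherever they are defined, given nothing but values of the potential?}\end{quote}

Ben-Artzi, Marletta and R\"osler \cite{BMR20} proved that one limit suffices for $\mathcal C^1$ potentials supported in a known cube. The published version \cite{BMR23} dispenses with knowledge of the cube, and gives one-sided error control under \emph{a priori} bounds. To our knowledge, compactly supported $\mathcal C^1$ potentials have remained the largest class treated. Bounded obstacles were studied in \cite{BMR22,RSt}, and general operator pencils in \cite{CD}. All these works start from an operator family that is available at the resonances themselves. For a general potential no such family is at hand, and truncating the potential can create resonances that have nothing to do with it.

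We show that the answer is nevertheless yes for piecewise H\"older potentials, and no for continuous ones. The results concern the existence of algorithms; we make no claim about efficiency.

\subsection{Quantum Resonances}

Fix $d\ge1$. Let $\Cext$ be the logarithmic cover of $\C\setminus\{0\}$; if $d$ is odd, we may take $\Cext=\C$ instead. Put $\omega=1+2\ii$. We identify $\Cext$ with a complex plane through the coordinate $w$ given by
\[
z=\omega e^{w}\quad\text{(logarithmic cover)},\qquad z=\omega w\quad\text{(plane)},
\]
and we write $\lambda(w)=z(w)^2$. Discs and distances refer to $w$. Large positive $w$ correspond to the far end of the ray $\omega\R_+$ in the physical half-plane. Note that $\omega^2=-3+4\ii$.

For $q:\R^d\to\C$ in $L^2_{\mathrm{loc}}$, let $H_q$ be the closure in $L^2(\R^d)$ of $-\Delta+q$ on $\mathcal C_c^\infty$. Our standing hypothesis only provides a resolvent to be continued:
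\begin{itemize}
\item[(H)] For all large real $w$, the resolvent $R_q(w)=(H_q-\lambda(w))^{-1}$ exists and has norm at most $1$.
\end{itemize}
It holds for every bounded complex $q$. It also holds whenever $H_q$ is selfadjoint, as for atomic and Stark Hamiltonians \cite[Ch.~X]{RS}.

Continuation may be multivalued, so paths have to be fixed. Let $\gamma_w$ run along the real axis from $+\infty$ to $\re w$, and then vertically to $w$. On the logarithmic cover this is the convention of complex scaling: one first chooses $|z|$ and then rotates. A non-empty open set $U$ is a \emph{comb} if $\gamma_w\subset U$ for all $w\in U$. Combs are connected and simply connected, and unions and finite intersections of combs are combs.

Let $\chi$ be the indicator function of $(0,1)^d$, and put $F_q=\chi R_q\chi$. By (H), $F_q$ is holomorphic on a thin comb around a real half-line. Any two continuations to combs agree on the intersection, so the following makes sense. It is an analogue of the Mittag-Leffler star.

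\begin{de}[Resonance]\label{def:res}
$D(q)$ is the largest comb to which $F_q$ continues as a meromorphic operator-valued function. The set $\Res(q)$ of \emph{resonances} consists of the poles of $F_q$ in $D(q)$.
\end{de}

For bounded, compactly supported $q$ we have $D(q)=\Cext$, and we recover the usual notion (Section~\ref{sec:cont}). The other classical regions of continuation are combs on the logarithmic cover. Examples are the cut half-planes $\im z>-c$ for exponentially decaying potentials \cite{DMT}, and the sectors for dilation analytic potentials \cite{AC,Hun}. See \cite{DZ} for background.

\subsection{The Solvability Complexity Index}

We use the framework of \cite{Han,BCHNS}.

\begin{de}[Algorithms and SCI]
A \emph{computational problem} consists of a set $\Omega$, a set $\Lambda$ of complex-valued functions on $\Omega$, and a map $\Xi$ from $\Omega$ to a metric space $\mathcal M$.

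An \emph{algorithm} is a map $\Gamma:\Omega\to\mathcal M$ which, on input $q$, reads a finite set $\Lambda_\Gamma(q)\subset\Lambda$ of evaluations. If these take the same values on $q$ and $q'$, then $\Lambda_\Gamma(q')=\Lambda_\Gamma(q)$ and $\Gamma(q')=\Gamma(q)$. The algorithm is \emph{arithmetic} if it performs finitely many arithmetic operations and comparisons.

The \emph{Solvability Complexity Index} $\SCI(\Omega,\Lambda,\Xi,\mathcal M)$ is the least $k$ for which there are arithmetic algorithms with
\[
\Xi(q)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_1,\dots,n_k}(q)\qquad\text{for all }q\in\Omega.
\]
\end{de}

\begin{de}[Convergence of sets]\label{def:conv}
Let $U$ be open and let $A\subset U$ be relatively closed. We say that $A_n\to A$ \emph{in} $U$ if
\begin{enumerate}[(a)]
\item every open set that meets $A$ meets $A_n$ for all large $n$;
\item every compact subset of $U\setminus A$ is disjoint from $A_n$ for all large $n$.
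\end{enumerate}
\end{de}

For $U=\Cext$ this is convergence in the Attouch--Wets metric on the space $\mathrm{cl}(\Cext)$ of closed sets. Resonance sets can be empty, so we use the form of this metric given in \cite{CC}:
\[
d_{\mathrm{AW}}(A,B)=\sum_{m=1}^\infty2^{-m}\sup_{|w|\le m}\Big|\frac1{1+\dist(w,A)}-\frac1{1+\dist(w,B)}\Big|.
\]

\subsection{Main Results}

Write $Q_L=[-L,L)^d$. We call $q$ \emph{piecewise H\"older} if there are a closed, possibly empty set $\Sigma\subset\R^d$ and constants $C,\alpha>0$ such that, for all $L\ge1$ and $0<\delta<1$,
\begin{equation}\label{eq:pH}
\begin{gathered}
\int_{Q_L}|q|^{2+\alpha}\le Ce^{CL},\qquad |Q_L\cap\Sigma_\delta|\le Ce^{CL}\delta^\alpha,\\
|q(x)-q(y)|\le Ce^{CL}\delta^{-C}|x-y|^\alpha\qquad(x\in Q_L\setminus\Sigma_\delta,\ |x-y|\le\delta/2).
\end{gathered}
\end{equation}
Here $\Sigma_\delta$ is the open $\delta$-neighbourhood of $\Sigma$. The class contains bounded H\"older functions, polynomials, square wells and many-body Coulomb potentials in $\R^{3N}$. The algorithm is not given $\Sigma$, $C$ or $\alpha$.

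We consider the following classes of potentials.
\begin{enumerate}[(i)]
\item $\Omega_{\mathrm{pH}}$: piecewise H\"older, with (H) and $D(q)=\Cext$.
\item $\Omega_{\mathrm{cont}}$: locally bounded and continuous almost everywhere, with (H) and $D(q)=\Cext$.
\item $\Omega_{\mathrm{dec}}$: continuous almost everywhere, with $\sup_x e^{a|x|}|q(x)|<\infty$ for every $a$.
\item $\Omega_N$, for $N\in\N$: $|q(x)|\le N\exp(-|x|^{1+1/N})$ and $|q(x)-q(y)|\le N|x-y|^{1/N}$ for all $x,y$.
\end{enumerate}
The evaluation set is $\Lambda=\{q\mapsto q(x):x\in\R^d\}$. We abbreviate $\SCI(\Omega,\Lambda,\Res,\mathrm{cl}(\Cext))$ to $\SCI(\Omega)$.

\begin{theorem}\label{th:main}
There are arithmetic algorithms $\Gamma_n$, using only $\Lambda$, such that
\[
\Gamma_n(q)\to\Res(q)\quad\text{in }D(q)
\]
for every piecewise H\"older $q$ satisfying \textup{(H)}. In particular, $\SCI(\Omega_{\mathrm{pH}})=1$.

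If the algorithms may instead read $\int_Qq$ and $\int_Q|q|^2$ for dyadic cubes $Q$, then such convergence can be achieved for every $q$ satisfying \textup{(H)}.
\end{theorem}

With point values, the regularity assumption cannot be weakened to continuity, or even to smoothness without bounds.

\begin{theorem}\label{th:two}
$\SCI(\Omega_{\mathrm{cont}})=2$. Moreover, let $\sigma>0$. No sequence of algorithms, arithmetic or not, converges to $\Res(q)$ for all radial $q\in\Omega_{\mathrm{cont}}\cap\mathcal C^\infty$ with $0\le q\le e^{-\sigma|x|}$.
\end{theorem}

The obstruction disappears once the decay is faster than every exponential.

\begin{theorem}\label{th:dec}
\begin{enumerate}[\upshape(i)]
\item $\SCI(\Omega_{\mathrm{dec}})=1$.
\item Given $N$, there are arithmetic algorithms $\Gamma_n$ with two-sided error control on $\Omega_N$. Every point of $\Gamma_n(q)$ lies within $2/n$ of a resonance, and every resonance with $|w|\le n$ lies within $1/n$ of $\Gamma_n(q)$.
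\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Compactly supported $\mathcal C^1$ potentials lie in both $\Omega_{\mathrm{pH}}$ and $\Omega_{\mathrm{dec}}$. Given bounds on the support and the $\mathcal C^1$ norm, they lie in a known $\Omega_N$. In contrast to \cite{BMR20}, values of the Green's function are not part of the input. After the samples have been rounded, all computations are with rational numbers.
\item Theorem~\ref{th:dec}(ii) gives $d_{\mathrm{AW}}(\Gamma_n(q),\Res(q))\le2/n+2^{1-n/2}$. In the notation of \cite{BCHNS}, the problem belongs to $\Delta_1^A$. Without \emph{a priori} bounds, neither side of the error can be controlled (Remark~\ref{rem:nocert}).
\item Theorem~\ref{th:main} says nothing about the output outside $D(q)$. In particular, it does not compute $D(q)$.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{th:main} never evaluates the continued resolvent. We compute the Taylor coefficients of $F_q$ at one physical point, using residuals in the manner of \cite{Col}. We then list countably many claims about the poles. Each includes a bound on $F_q$ multiplied by a polynomial, and by compactness each false claim is eventually refuted by the coefficients. The output obeys the longest consistent initial segment of the unrefuted claims. Stabilising meromorphic continuation by a bound and a number of poles is an idea of Miller \cite{Mil}, and searching a list of hypotheses is Gold's identification by enumeration \cite{Gold}. The lower bound combines the adversary argument of \cite{BCHNS} with the familiar sensitivity of resonances to small distant bumps (see e.g.\ \cite{Che}).

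\subsubsection*{Organization of the paper}
Section~\ref{sec:cont} relates Definition~\ref{def:res} to the usual one. Section~\ref{sec:abstract} constructs an abstract algorithm for poles, which is applied in Section~\ref{sec:alg} to prove Theorem~\ref{th:main}. Theorems~\ref{th:dec} and~\ref{th:two} are proved in Sections~\ref{sec:control} and~\ref{sec:two}. Appendix~\ref{app} collects the facts we need about the fundamental solution.

\section{Analytic Continuation}\label{sec:cont}

We first show that the size of the cut-off does not matter.

\begin{lemma}\label{lem:ucp}
Let $q$ be locally bounded and satisfy \textup{(H)}. Let $Q\supset(0,1)^d$ be an open cube with indicator function $\chi_Q$. If $\chi_QR_q\chi_Q$ continues meromorphically to a comb, then its poles there are those of $F_q$.
\end{lemma}

\begin{proof}
Let $A\neq0$ be the leading Laurent coefficient at a pole $w_0$. We must show that $\chi A\chi\ne0$. For $g\in L^2(Q)$, the identity $(-\Delta+q-\lambda(w))R_q(w)g=g$ in $\mathcal D'(Q)$ persists under continuation. Hence $(-\Delta+q-\lambda(w_0))Ag=0$ in $Q$. By unique continuation \cite[Sec.~17.2]{Hor}, $\chi Ag=0$ implies $Ag=0$.

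The resolvent is symmetric for the bilinear form $\int fg$, and hence so is $A$. Thus $\chi A\chi=0$ would give in turn $A\chi=0$, $\chi A=0$ and $A=0$.
\end{proof}

Let $\mathcal E$ be the set of bounded measurable $q$ such that
\[
\|q\|_a:=\|e^{2a|x|}q\|_{L^{2d}(\R^d)}<\infty\qquad\text{for all }a>0.
\]
It contains $\Omega_{\mathrm{dec}}$ and $\Omega_N$. Let $R_0(w)$ denote convolution with the fundamental solution $G(\cdot,z)$. Let $S\subset\Cext$ be compact, with $z=0$ excluded if $d=1$. Take $b$ as in \eqref{eq:G}, valid on a neighbourhood of $S$, and fix $a\ge b+1$. Put
\[
E=e^{-a|x|},\qquad K_q(w)=E^{-1}qR_0(w)E.
\]

\begin{lemma}\label{lem:K}
For $q\in\mathcal E$, $K_q$ is a holomorphic family of compact operators on $L^2(\R^d)$ near $S$, and
\begin{equation}\label{eq:K}
\sup_S\|K_q\|\le C\|q\|_a
\end{equation}
with $C$ independent of $q$. Moreover $D(q)=\Cext$, and $w\in S$ is a resonance if and only if $I+K_q(w)$ is not invertible.
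\end{lemma}

\begin{proof}
Put $\kappa(x)=|x|^{1-d}e^{-|x|}$. By \eqref{eq:G}, the kernel of $K_q$ is bounded by $Ce^{2a|x|}|q(x)|\kappa(x-y)$. We have $\kappa\in L^r$ for $r=2d/(2d-1)$. The inequalities of Young and H\"older give $\|K_q\|\le C\|\kappa\|_{L^r}\|q\|_a$. The same bound shows that truncating $q$ to a ball, and $G$ to an annulus, gives holomorphic Hilbert--Schmidt approximations which converge uniformly in norm. This proves the first sentence.

By the Fredholm alternative, $I+K_q(w)$ fails to be invertible exactly when
\begin{equation}\label{eq:LS}
g=-qR_0(w)g\qquad\text{for some }g\ne0\text{ with }e^{a|x|}g\in L^2.
\end{equation}
Applying \eqref{eq:K} to $e^{c|x|}q$, we see that $e^{(a+c)|x|}g\in L^2$ for every $c$. So the condition does not depend on $a$, and we are free to enlarge $S$.

Let $S$ be a large disc, with a small disc around $z=0$ removed if $d=1$. We may assume that its interior contains a real $t>0$ with $|\lambda(t)|>\|q\|_\infty$. Then $\|qR_0(t)\|<1$, so $I+K_q(t)$ is invertible. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, $(I+K_q)^{-1}$ is meromorphic. The resolvent identity
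\[
\chi_QR_q\chi_Q=\chi_QR_0E\,(I+K_q)^{-1}E^{-1}\chi_Q,
\]
valid near $t$, continues the left side for every cube $Q$. Poles can occur only where $I+K_q$ is not invertible.

Conversely, at such a point $w_0$ let $A\ne0$ be the leading Laurent coefficient of $(I+K_q)^{-1}$. Then $A=-E^{-1}qR_0(w_0)EA$, so $R_0(w_0)EA\ne0$. Hence $\chi_QR_0(w_0)EAE^{-1}\chi_Q\ne0$ for large $Q$, and Lemma~\ref{lem:ucp} shows that $w_0$ is a resonance.

It remains to continue through $z=0$ when $d=1$. The Jost solutions $u_\pm=e^{\pm\ii zx}m_\pm$ are determined by
\begin{equation}\label{eq:volt}
m_+(x)=1+\int_x^\infty\frac{e^{2\ii z(y-x)}-1}{2\ii z}\,q(y)m_+(y)\,dy
\end{equation}
and its mirror image. For $x\ge0$ the kernel is at most $ye^{2|z|y}|q(y)|$. So the Volterra series converges, and $u_\pm$ are entire in $z$. The resolvent kernel is
\[
\frac{u_+(\max(x,y))\,u_-(\min(x,y))}{\mathcal W_q},\qquad \mathcal W_q=u_+u_-'-u_+'u_-,
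\]
which is meromorphic on all of $\Cext$.
\end{proof}

Since $u_\pm$ have isolated zeros, this also shows that for $d=1$ the resonances are exactly the zeros of $\mathcal W_q$.

\begin{remark}
Let $q$ be bounded and supported in $Q$. In \cite{BMR20}, resonances are the poles of $(I+qR_0\chi_Q)^{-1}$. We have
\[
(I+qR_0\chi_Q)^{-1}=I-qR_q\chi_Q,\qquad \chi_QR_q\chi_Q=\chi_QR_0\chi_Q(I+qR_0\chi_Q)^{-1}.
\]
Together with Lemma~\ref{lem:ucp} and the one-dimensional kernel above, these show that the two definitions agree. The only exception is $d=1$, $q=0$, where $F_q$ has a pole at $z=0$. To match \cite{BMR20} in that case, output $\emptyset$ as long as all samples vanish.
\end{remark}

\section{An Abstract Algorithm for Computing Poles}\label{sec:abstract}

Fix an integer $k$, and let $f=(f_\nu)_{\nu\in\N}$ be a sequence of holomorphic germs at $k$. We assume that each Taylor coefficient of each $f_\nu$ can be obtained to any requested accuracy.

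\begin{prop}\label{prop:abs}
From these data one can compute finite sets $Y_n\subset\Q(\ii)$, by a procedure that does not depend on $f$, with the following property. Let $U\ni k$ be any comb to which $f$ continues as a meromorphic function with values in $\ell^\infty$. Then $Y_n$ converges in $U$ to the set of poles of $f$.
\end{prop}

We shall use Tarski's theorem \cite{Tar}: there is an algorithm that decides every first-order sentence about real numbers built from polynomial equations and inequalities with rational coefficients.

\subsection{Claims}

Let $\D$ be the open unit disc, and let $\gamma^k_w$ be the path $[k,\re w]\cup[\re w,w]$. Let $Z$ be the set of all $w$ such that some $f_\nu$ continues meromorphically along $\gamma^k_w$ and has a pole at $w$.

A \emph{frame} is a pair $(B,\phi)$. Here $B$ is an open disc with centre $w_B\in\Q(\ii)$ and rational radius $r_B$, and $\phi$ is a polynomial over $\Q(\ii)$ such that
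\[
\phi(0)=k,\qquad\phi\text{ is injective on }\D,\qquad\gamma_w^k\subset\phi(\D)\text{ for all }w\in\overline B.
\]
These conditions are decidable. The Taylor coefficients $a_{\nu l}$ of $f_\nu\circ\phi$ at $0$ can be computed to any accuracy. For $\tau\in\overline\D{}^m$, define $p_\tau$ and $c_{\nu l}$ by
\begin{equation}\label{eq:c}
p_\tau(\zeta)=\prod_{j=1}^m(\zeta-\tau_j),\qquad p_\tau(\zeta)\sum_{l\ge0}a_{\nu l}\zeta^l=\sum_{l\ge0}c_{\nu l}\zeta^l.
\end{equation}

An \emph{exclusion claim} consists of a frame and integers $m\ge0$, $M\ge1$. It is \emph{valid} if some $\tau\in\overline\D{}^m$ satisfies
\begin{gather}
|c_{\nu l}|\le M\quad\text{for all }\nu,l,\label{eq:bound}\\
|\phi(\tau_j)-w_B|\ge r_B+1/M\quad\text{for all }j.\label{eq:excl}
\end{gather}
An \emph{inclusion claim} consists of a frame and integers $m,M,\mu\ge1$. It is \emph{valid} if some $\tau\in\overline\D{}^m$ satisfies \eqref{eq:bound} and
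\begin{equation}\label{eq:incl}
|\tau_1|\le1-\frac1M,\qquad|\phi(\tau_1)-w_B|\le r_B-\frac1M,\qquad\Big|\sum_{l\ge0}c_{\mu l}\tau_1^l\Big|\ge\frac1M.
\end{equation}

\begin{lemma}\label{lem:sound}
A valid exclusion claim implies $\overline B\cap Z=\emptyset$. A valid inclusion claim implies $B\cap Z\ne\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, $g_\nu(\zeta)=\sum_lc_{\nu l}\zeta^l$ converges in $\D$. Thus $(g_\nu/p_\tau)\circ\phi^{-1}$ continues $f_\nu$ meromorphically to $\phi(\D)$. For $w\in\overline B$ this is the continuation along $\gamma_w^k$. Its poles are among the points $\phi(\tau_j)$, which lie outside $\overline B$ if \eqref{eq:excl} holds. If \eqref{eq:incl} holds, then $g_\mu(\tau_1)\ne0=p_\tau(\tau_1)$, and therefore $\phi(\tau_1)\in B\cap Z$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $U$ be as in Proposition~\ref{prop:abs}, and let $B$ be a rational disc with $\overline B\subset U$. If $f$ has no pole in $\overline B$, there is a valid exclusion claim with disc $B$. If $f$ has a pole in $B$, there is a valid inclusion claim with disc $B$.
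\end{lemma}

\begin{proof}
The set $X=\bigcup_{w\in\overline B}\gamma_w^k$ is a compact subset of $U$. For large $R$ it lies in the bounded simply connected domain $U'=U\cap(-R,R)^2$. Let $\psi:\D\to U'$ be a Riemann map with $\psi(0)=k$, and choose $\rho<1$ with $X\subset\psi(\rho\D)$.

Approximate $\zeta\mapsto\psi(\rho\zeta)$, uniformly on a neighbourhood of $\overline\D$, by polynomials $\phi$ over $\Q(\ii)$ with $\phi(0)=k$. For a close approximation we have $\phi(\overline\D)\subset U$. Also $X\subset\phi(\D)$, by Rouch\'e's theorem. Finally $\phi$ is injective on $\D$, because the difference quotients of $\psi(\rho\,\cdot)$ are bounded away from zero on $\overline\D{}^2$. So $(B,\phi)$ is a frame.

Let $\tau$ list the poles of $f\circ\phi$ in $\overline\D$, each repeated according to its order. Then $p_\tau\cdot(f\circ\phi)$ is holomorphic near $\overline\D$ with values in $\ell^\infty$, and it is non-zero at each $\tau_j$. Cauchy's estimates give \eqref{eq:bound} for large $M$.

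If $\overline B$ contains no pole, then \eqref{eq:excl} holds for large $M$. If $B$ contains a pole, we may label it $\phi(\tau_1)$ with $\tau_1\in\D$. Some component $\mu$ of $p_\tau\cdot(f\circ\phi)$ is non-zero at $\tau_1$, and \eqref{eq:incl} holds for large $M$.
\end{proof}

\subsection{Finite Tests}

To test a claim at level $n$, compute $\tilde a_{\nu l}\in\Q(\ii)$ within $2^{-n}$ of $a_{\nu l}$ for $\nu,l\le n$. The claim \emph{passes} if there are $\tau\in\overline\D{}^m$ and complex numbers $a'_{\nu l}$, with $|a'_{\nu l}-\tilde a_{\nu l}|\le2^{-n}$, which satisfy its conditions after the following changes:
\begin{itemize}
\item $a'$ replaces $a$ in \eqref{eq:c}, and \eqref{eq:bound} is required only for $\nu,l\le n$;
\item the last inequality in \eqref{eq:incl} is replaced by
\[
\Big|\sum_{l\le n}c_{\mu l}\tau_1^l\Big|\ge\frac1M-M^2\Big(1-\frac1M\Big)^{n+1}.
\]
\end{itemize}
An inclusion claim with $\mu>n$ is deemed to fail. Passing is decidable by Tarski's theorem.

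\begin{lemma}\label{lem:test}
A valid claim passes at all large levels. An invalid claim fails at all large levels.
\end{lemma}

\begin{proof}
For a valid claim take $a'=a$. The term subtracted above bounds the tail of the series, so the claim passes.

Suppose that a claim passes at infinitely many levels. Along a subsequence, the corresponding points $\tau^{(n)}$ converge to some $\tau\in\overline\D{}^m$. Since $|a'_{\nu l}-a_{\nu l}|\le2^{1-n}$, each coefficient $c_{\nu l}$ of the test converges to its true value at $\tau$. All the conditions are closed, and the truncated sums converge by domination with $M(1-1/M)^l$. Hence the claim is valid.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:abs}}

Enumerate all claims, and enumerate $\Q(\ii)$. At stage $n$, call one of the first $n$ claims \emph{active} if it passes at level $n$.

For $0\le s\le n$, let $Y_{n,s}$ consist of those among the first $n$ points of $\Q(\ii)$ that lie in no closed disc $\overline B$ of an active exclusion claim of index at most $s$. Call $s$ \emph{consistent} if $Y_{n,s}$ meets the disc $B$ of every active inclusion claim of index at most $s$. The value $s=0$ is consistent. Let $s(n)$ be the largest consistent value, and put $Y_n=Y_{n,s(n)}$.

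Fix $s$. By Lemma~\ref{lem:test}, for large $n$ the active claims of index at most $s$ are exactly the valid ones. By Lemma~\ref{lem:sound}, each of their inclusion discs contains a point of $Z$, and this point avoids all their closed exclusion discs. Nearby points of $\Q(\ii)$ have the same properties. So $s$ is consistent for large $n$, and $s(n)\to\infty$.

Consequently, for all large $n$ the set $Y_n$ meets the disc of any given valid inclusion claim, and avoids the disc of any given valid exclusion claim. By Lemma~\ref{lem:complete}, every pole in $U$ lies in arbitrarily small discs of the first kind. Every compact pole-free subset of $U$ is covered by finitely many discs of the second kind. These are conditions (a) and (b) of Definition~\ref{def:conv}. \qed

\section{Definition of the Algorithm}\label{sec:alg}

\subsection{Error Estimates}

A \emph{rational step function} is a finite linear combination, over $\Q(\ii)$, of indicator functions of dyadic cubes.

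Let $h_n=2^{-n^4}$ and $A_n=2^{n^2}$. Divide $Q_n$ into cubes of side $h_n$, and evaluate $q$ at the lower corner of each. Clamp the real and imaginary parts to $[-A_n,A_n]$, and round them towards zero to multiples of $h_n$. This defines a rational step function $q_n$, which we set equal to zero outside $Q_n$.

\begin{lemma}\label{lem:sample}
If $q$ is piecewise H\"older, then $\|q-q_n\|_{L^2(Q_n)}\le1/n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\tilde q$ be the clamped potential. By \eqref{eq:pH},
\[
\|q-\tilde q\|^2_{L^2(Q_n)}\le Ce^{Cn}A_n^{-\alpha}.
\]
Take $\delta=2^{-n^3}$, so that $\sqrt d\,h_n\le\delta/2$ for large $n$. The integral of $|\tilde q-q_n|^2$ over $Q_n\cap\Sigma_\delta$ is at most $8A_n^2Ce^{Cn}\delta^\alpha$. Clamping is $1$-Lipschitz, so on $Q_n\setminus\Sigma_\delta$ we have
\[
|\tilde q-q_n|\le Ce^{Cn}\delta^{-C}(\sqrt d\,h_n)^\alpha+2h_n.
\]
All three contributions are $O(2^{-n})$.
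\end{proof}

\subsection{The Algorithm}

\begin{prop}\label{prop:core}
There is a procedure which assigns finite sets $\Theta_n(v)\subset\Q(\ii)$ to every sequence $v=(v_n)$ of rational step functions. The set $\Theta_n(v)$ is computed in finitely many steps from $v_1,\dots,v_n$. If $q$ satisfies \textup{(H)} and
\begin{equation}\label{eq:acc}
\|q-v_n\|_{L^2(Q_n)}\le1/n
\end{equation}
for all large $n$, then $\Theta_n(v)\to\Res(q)$ in $D(q)$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the countable set of functions
\[
u(x)=P(x)\prod_{j=1}^d(L^2-x_j^2)_+^3,
\]
where $L\in\N$ and $P$ is a polynomial over $\Q(\ii)$. These functions belong to $\mathcal C_c^2$, hence to the domain of $H_q$. By the Weierstrass theorem, each function in $\mathcal C_c^\infty$ is a $\mathcal C^2$-limit of such functions with $L$ fixed. So $\mathcal T$ is dense in the graph norm of $H_q$.

Let $[u]$ be a rational bound for $\|u\|_\infty$, read off from $P$ and $L$. If \eqref{eq:acc} holds for $n$ and $\supp u\subset Q_n$, then
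\begin{equation}\label{eq:resid}
\|H_qu-(-\Delta+v_n)u\|\le[u]/n.
\end{equation}
Norms of the piecewise polynomials below can be computed to any accuracy, so a true strict inequality between them is confirmed in finite time. All searches run through their candidates in parallel.

\emph{I. Finding a base point.} Call $k\in\N$ \emph{good} if
\begin{enumerate}[(a)]
\item \eqref{eq:acc} holds for all $n\ge k$, and
\item $\|(H_q-\lambda(t))u\|\ge\|u\|$ for all $u\in\mathcal T$ and all rational $t\ge k$.
\end{enumerate}
All large $k$ are good. We \emph{reject} $k$ on finding $m\ge n\ge k$ with
\[
\|v_m-v_n\|_{L^2(Q_n)}>1/m+1/n.
\]
We also reject $k$ on finding $n\ge k$, a rational $t\ge k$ and $u\in\mathcal T$ supported in $Q_n$ with
\[
\|(-\Delta+v_n-\lambda(t))u\|+[u]/n<\|u\|.
\]
By the triangle inequality and \eqref{eq:resid}, a good $k$ is never rejected. If (a) fails for some $n$, the first test succeeds for large $m$. If (b) fails, the second succeeds for large $n$. Let $k_n$ be the least positive integer not rejected within $n$ steps of this search. Then $k_n$ is eventually equal to the least good integer.

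Let $k$ be good. By density, (b) holds on the whole domain of $H_q$ and for all real $t\ge k$. The set of $t\ge k$ for which $R_q(t)$ exists is therefore closed, as $\|R_q(t)\|\le1$ on it. It is also relatively open, and non-empty by (H). Hence it equals $[k,\infty)$. It follows that $k\in D(q)$ and that, with $R=R_q(k)$,
\begin{equation}\label{eq:taylor}
\|R\|\le1,\qquad F_q(w)=\sum_{l\ge0}(\lambda(w)-\lambda(k))^l\,\chi R^{l+1}\chi\quad\text{near }k.
\end{equation}

\emph{II. Taylor coefficients.} Let $k$ be good. Put $e_\beta=x^\beta\chi$ for multi-indices $\beta$, and
\[
f_\nu(w)=\int e_{\beta'}\,F_q(w)e_\beta\,dx,
\]
where $\nu$ enumerates the pairs $(\beta,\beta')$. The $e_\beta$ have norm at most $1$ and span a dense subspace of $L^2((0,1)^d)$. So $f=(f_\nu)$ is meromorphic on $D(q)$ with values in $\ell^\infty$, and its set of poles is $\Res(q)$.

Let $g$ be one of the $e_\beta$ or an element of $\mathcal T$, and let $\eps>0$. Search for $n\ge k$ and $u\in\mathcal T$ supported in $Q_n$ with
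\[
\|(-\Delta+v_n-\lambda(k))u-g\|+[u]/n<\eps.
\]
The search terminates because $(H_q-\lambda(k))\mathcal T$ is dense in $L^2$. By \eqref{eq:resid} and $\|R\|\le1$, its result satisfies $\|u-Rg\|<\eps$. Iterating $l$ times gives $R^le_\beta$ to within $l\eps$. By \eqref{eq:taylor}, every Taylor coefficient of $f_\nu$ at $k$ can thus be computed to any accuracy. Proposition~\ref{prop:abs} now yields sets $Y^{k}_1,Y^{k}_2,\dots$ converging to $\Res(q)$ in $D(q)$.

\emph{III. A single limit.} If $k$ is not good, the searches in II need not terminate, so we limit the running time. Run the computation of $Y_1^{k_n},Y_2^{k_n},\dots$ for $n$ steps. Let $\Theta_n(v)$ be the last set completed, or $\emptyset$ if there is none. The terms of $v$ are read in order, each costing at least one step, so only $v_1,\dots,v_n$ are used. Once $k_n$ has settled at a good value $k$, we have $\Theta_n(v)=Y^k_{m(n)}$ with $m(n)\to\infty$.
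\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
With point values, set $\Gamma_n(q)=\Theta_n(q_1,q_2,\dots)$ and use Lemma~\ref{lem:sample}. The index is not $0$, by Remark~\ref{rem:nocert}.

With integrals, $\|q-v\|^2_{L^2(Q_n)}$ is an arithmetic expression in the data for every rational step function $v$. So we can search for a $v_n$ satisfying \eqref{eq:acc}, and the search terminates by density.
\end{proof}

\section{Rapid Decay and Error Control}\label{sec:control}

For $q\in\mathcal E$, put $T_q=I+K_q$ if $d\ge2$, and $T_q=\mathcal W_q$ if $d=1$. By Section~\ref{sec:cont}, the resonances are the points where $T_q$ is not invertible.

\begin{lemma}\label{lem:approx}
Given a closed rational disc $S$, one can compute a weight $a$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For $q,v\in\mathcal E$ we have $\sup_S\|T_q-T_v\|\le C\|q-v\|_a$. The constant $C$ is computable from $S$ and a bound for $\|q\|_a+\|v\|_a$.
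\item For a rational step function $v$ and $\eps>0$, one can compute $\widetilde T$ with $\sup_S\|T_v-\widetilde T\|\le\eps$. If $d\ge2$, then $\widetilde T$ is the direct sum of the identity and a matrix polynomial in $w$ over $\Q(\ii)$. If $d=1$, it is a polynomial over $\Q(\ii)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\ge2$. Part (i) is \eqref{eq:K}, since $K_q$ is linear in $q$ and the constants in \eqref{eq:G} are computable.

For (ii), multiply the kernel of $K_v$ by $\eta(x-y)$. Here $\eta$ is a piecewise linear function of $|x-y|$, equal to $1$ on $[2\delta,1/\delta]$ and to $0$ outside $[\delta,2/\delta]$. As in Lemma~\ref{lem:K}, the error is at most $C\|(1-\eta)\kappa\|_{L^r}\|v\|_a$, which tends to zero at a computable rate as $\delta\to0$. The new kernel has compact support. It is $v(x)$ times a function that is Lipschitz in $(x,y)$ and entire in $w$, with computable values and local bounds (Appendix~\ref{app}). Replace this function by a Taylor polynomial in $w$, and replace the coefficients by rational step functions on a fine dyadic grid. The Hilbert--Schmidt norm gives a computable bound for the error.

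Let $d=1$, and take $a\ge1+\max_S|z|$. Then
\[
\varrho(q):=\int(1+|y|)e^{2|z||y|}|q(y)|\,dy\le C\|q\|_a.
\]
For $x\ge0$, the $j$-th term of the Volterra series for \eqref{eq:volt} is at most $\varrho(q)^j/j!$. The $j$-th terms for $q$ and $v$ differ by at most $\varrho(q-v)(\varrho(q)+\varrho(v))^{j-1}/(j-1)!$. Moreover $m_+'(0)=-\int_0^\infty e^{2\ii zy}qm_+\,dy$. The same holds for $m_-$, and evaluating the Wronskian at $x=0$ gives (i). For a step function, $\mathcal W_v$ is obtained from finitely many explicit transfer matrices, which are entire in $z$. Taylor expansion gives (ii).
\end{proof}

The next lemma is a weak form of the operator Rouch\'e theorem. That theorem is also the basis of the convergence proof in \cite{RSt}.

\begin{lemma}\label{lem:rouche}
Let $T$ and $\widetilde T$ be holomorphic operator-valued functions near a closed disc $S$. Suppose that $\|\widetilde T^{-1}\|\le M$ on $\partial S$, and $\|T-\widetilde T\|\le1/(4M)$ on $S$. Then $T$ is invertible throughout $S$ if and only if $\widetilde T$ is.
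\end{lemma}

\begin{proof}
The Neumann series gives $\|T^{-1}\|\le2M$ on $\partial S$. If either family is invertible throughout $S$, then its inverse is bounded by $2M$ on $S$, by the maximum principle. The other family is then invertible by the Neumann series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dec}]
\emph{I. Error control.} Suppose that $q\in\mathcal E$ and that, for all $a$ and $\eps$, we can compute a rational step function $v$ with $\|q-v\|_a\le\eps$. This is trivially so if $q$ is a given rational step function. It is also so for $q\in\Omega_N$, with $v=q_n$. Indeed, once $A_n\ge N$,
\[
|q-q_n|\le N(\sqrt d\,h_n)^{1/N}+2h_n\quad\text{on }Q_n,
\]
and the decay bound controls the complement of $Q_n$.

Fix $c\in\Q(\ii)$ and $n\in\N$. By Lemma~\ref{lem:approx}, for each $j\ge2$ we can compute $\widetilde T_j$ within $2^{-j}$ of $T_q$ on $\{|w-c|\le2/n\}$. Search for $j$ and a rational $\rho\in(1/n,2/n)$ such that
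\[
\|\widetilde T_j(w)u\|\ge2^{2-j}\|u\|\qquad\text{for all }u\text{ and all }|w-c|=\rho.
\]
This concerns a finite matrix, so it is decidable by Tarski's theorem. The search terminates: the resonances are discrete, so $T_q^{-1}$ is bounded on one of these circles, and there every large $j$ works.

Next decide whether the determinant of the matrix part of $\widetilde T_j$ vanishes somewhere in $\{|w-c|\le\rho\}$. If so, \emph{accept} $c$. By Lemma~\ref{lem:rouche}, $c$ is accepted exactly when this disc contains a resonance.

Let $\Gamma_n^*(q)$ be the set of accepted $c\in n^{-1}(\Z+\ii\Z)$ with $|c|\le n+1$. Each of its points is within $2/n$ of a resonance. Each resonance with $|w|\le n$ is within $1/n$ of one of these lattice points, which is then accepted. This proves (ii).

\emph{II. One limit.} Let $q\in\Omega_{\mathrm{dec}}$. Then $q_n\to q$ at every point of continuity. For every $a$ we also have $|q_n(x)|\le C_ae^{-a|x|}$, uniformly in $n$. By dominated convergence, $\|q-q_n\|_a\to0$ for all $a$.

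Let $S$ be a closed disc with no resonance of $q$ on its boundary. By Lemmas~\ref{lem:approx}(i) and~\ref{lem:rouche}, for large $n$ the disc $S$ meets $\Res(q_n)$ if and only if it meets $\Res(q)$. Hence $\Res(q_n)\to\Res(q)$. Step I applies to each $q_n$, and therefore $\Gamma_n^*(q_n)\to\Res(q)$. Together with Remark~\ref{rem:nocert}, this proves (i).
\end{proof}

\section{Continuous Potentials}\label{sec:two}

\subsection{Two Limits Suffice}

Let $q\in\Omega_{\mathrm{cont}}$. By bounded convergence, $q_n\to q$ in $L^2_{\mathrm{loc}}$. Let $j(m,n)$ be the least $j\ge1$ such that
\[
\|q_j-q_l\|_{L^2(Q_m)}\le1/m\qquad\text{for all }j\le l\le n.
\]
For fixed $m$ this is non-decreasing in $n$, and it is bounded because the sequence is Cauchy. So it is eventually equal to some $j(m)$, and $\|q-q_{j(m)}\|_{L^2(Q_m)}\le1/m$.

Define $\Gamma_{n,m}(q)=\Theta_m(q_{j(1,n)},\dots,q_{j(m,n)})$. As $n\to\infty$, this is eventually equal to $\Theta_m(q_{j(1)},\dots,q_{j(m)})$. By Proposition~\ref{prop:core}, the latter converges to $\Res(q)$ as $m\to\infty$. Thus $\SCI(\Omega_{\mathrm{cont}})\le2$.

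\subsection{One Limit Does Not Suffice}

Fix $\sigma>0$, and let $z_0=\sigma e^{-\ii\pi/2}\in\Cext$. Choose a non-zero $\eta\in\mathcal C_c^\infty((0,1))$ with $0\le\eta\le1$. For $L\ge1$ put
\[
W_L(x)=e^{-2\sigma L}\eta(|x|-L),
\]
so that $0\le W_L\le e^{-\sigma|x|}$.

\begin{lemma}\label{lem:bump}
Let $V\in\mathcal C_c^\infty(\R^d)$ be radial and non-negative, and suppose that $z_0$ is not a resonance of $V$. Then every neighbourhood of $z_0$ contains a resonance of $V+W_L$ for all large $L$.
\end{lemma}

\begin{proof}
Let $q\in\mathcal C_c^\infty$ be radial, and let $u$ be the smooth radial solution of $(-\Delta+q-z^2)u=0$ with $u(0)=1$. It is entire in $z$. With $r=|x|$, the function $y_q=r^{(d-1)/2}u$ satisfies
\[
y_q''=\Big(\frac{(d-1)(d-3)}{4r^2}+q-z^2\Big)y_q.
\]
Let $\psi_\pm$ be the free solutions in \eqref{eq:psi}. Beyond the support of $q$, the Wronskian $\Phi_q(z)=\psi_+y_q'-\psi_+'y_q$ does not depend on $r$. It is holomorphic near $z_0$.

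\emph{I. Zeros of $\Phi_q$ are resonances.} If $\Phi_q(z)=0$, then $u$ is a multiple of $G(\cdot,z)$ for large $|x|$. So is $R_0(qu)$: for a fixed radial source of compact support this holds when $0<\arg z<\pi$, and it persists under continuation. Thus $u+R_0(qu)$ is a smooth radial solution of the free equation which is a multiple of $G$ for large $|x|$. The Bessel and Hankel functions are linearly independent, so this solution vanishes. Hence $g=qu$ satisfies \eqref{eq:LS}, and $z$ is a resonance.

\emph{II. Asymptotics.} Beyond the support of $V$, write $y_V=A_+(z)\psi_++A_-(z)\psi_-$. By I, $\Phi_V(z_0)\ne0$. Also $A_+(z_0)\ne0$. Otherwise $u$ would decay exponentially, and $-\sigma^2$ would be an eigenvalue of the non-negative operator $H_V$.

Let $z=z_0+s/L$, with $s$ in a compact set, and let $L\to\infty$. Put
\[
Y_L(t)=e^{-\ii zL}y_{V+W_L}(L+t),\qquad0\le t\le1.
\]
We have $y_{V+W_L}=y_V$ for $r\le L$. So \eqref{eq:psi} gives $Y_L(0)\to A_+(z_0)$ and $Y_L'(0)\to\sigma A_+(z_0)$. Moreover $Y_L''=(\sigma^2+o(1))Y_L$. It follows that, uniformly in $s$ and $t$,
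\[
Y_L(t)\to A_+(z_0)e^{\sigma t},\qquad e^{-\ii zL}\psi_+(L+t)\to e^{\sigma t}.
\]
For $r\ge L$, the Wronskian of $\psi_+$ and $y_{V+W_L}$ has derivative $W_L\psi_+y_{V+W_L}$. Since $e^{-2\sigma L}e^{2\ii zL}=e^{2\ii s}$, integration over $[L,L+1]$ gives
\[
\Phi_{V+W_L}(z_0+s/L)\longrightarrow\Phi_V(z_0)+A_+(z_0)\,e^{2\ii s}\int_0^1\eta(t)e^{2\sigma t}\,dt,
\]
locally uniformly in $s\in\C$. The limit is non-constant and has zeros. By Hurwitz's theorem, $\Phi_{V+W_L}$ has a zero at distance $O(1/L)$ from $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
It remains to prove the second assertion. Let $S$ be a small closed disc centred at $z_0$, with interior $U$. By Lemma~\ref{lem:K}, there are $a,\delta>0$ such that no $q\in\mathcal E$ with $\|q\|_a\le\delta$ has a resonance in $S$.

Suppose that algorithms $\Gamma_n$ converge on the class in the statement. We construct inductively integers $n_j$ and radial potentials $V_j\in\mathcal C_c^\infty$, starting from $V_0=0$, with
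\[
0\le V_j\le e^{-\sigma|x|},\qquad\|V_j\|_a\le(1-2^{-j})\delta.
\]

Given $V_j$, choose $L_j\ge j+1$ so large that the ball $\{|x|<L_j\}$ contains the earlier bumps and all points sampled at earlier steps. By Lemma~\ref{lem:bump} we can also arrange that $V_j+W_{L_j}$ has a resonance in $U$. This potential is in the class, so there is $n_j>j$ with
\begin{equation}\label{eq:fool}
\Gamma_{n_j}(V_j+W_{L_j})\cap U\ne\emptyset.
\end{equation}
This computation samples finitely many points. Choose a smooth radial function $\theta_j$ with $0\le\theta_j\le1$ which equals $1$ at these points. By supporting it in sufficiently thin shells, we ensure that
\[
\|\theta_jW_{L_j}\|_{a+j}\le2^{-j-1}\delta.
\]
Set $V_{j+1}=V_j+\theta_jW_{L_j}$.

The sum $q=\sum_j\theta_jW_{L_j}$ is locally finite, and its terms have disjoint supports. So $q$ is smooth and radial, and $0\le q\le e^{-\sigma|x|}$. It belongs to $\mathcal E$, so $D(q)=\Cext$ and $q$ is in the class. Since $\|q\|_a\le\delta$, it has no resonance in $S$.

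However, $q$ agrees with $V_j+W_{L_j}$ at every point sampled in \eqref{eq:fool}. Hence $\Gamma_{n_j}(q)$ meets $S$ for every $j$. This contradicts Definition~\ref{def:conv}(b).
\end{proof}

\begin{remark}\label{rem:nocert}
The same construction rules out error control on $\mathcal C_c^\infty$ without \emph{a priori} bounds. Any finite set of samples of $q=0$ is shared by $W_L$ for large $L$, and $W_L$ has a resonance near $z_0$. Any finite set of samples of $W_L$ is shared by some $\theta W_L$ that has no resonance in $S$. Thus finitely many samples can certify neither the absence nor the presence of a resonance near $z_0$. In particular, no single algorithm computes $\Res$ exactly on $\Omega_{\mathrm{pH}}$ or on $\Omega_{\mathrm{dec}}$.
\end{remark}

\appendix
\section{Fundamental Solution}\label{app}

For $d=1$ we have $G(x,z)=\frac{\ii}{2z}e^{\ii z|x|}$. For $d\ge2$, with $\zeta=z|x|$,
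\[
G(x,z)=\frac{\ii}{4}(2\pi)^{1-d/2}|x|^{2-d}\zeta^{d/2-1}H^{(1)}_{d/2-1}(\zeta)=|x|^{2-d}\big(g_1(\zeta)+g_2(\zeta)\log\zeta\big).
\]
By the series in \cite[9.1.10--9.1.11]{AS}, $g_1$ and $g_2$ are entire, and $g_2=0$ for odd $d$. Their Taylor coefficients are computable, and the $l$-th is bounded by $C_d^{l+1}/l!$ with an explicit $C_d$.

Hence, for $d\ge2$ and $x\ne0$, $G$ is entire in $w$. Its values, and bounds for it and its $x$-derivatives on annuli, can be computed from the series. Since $|x|(1+|\log|x||)\le e^{2|x|}$, we also obtain
\begin{equation}\label{eq:G}
|G(x,z)|\le C|x|^{1-d}e^{b|x|}
\end{equation}
for $w$ in any given disc, with $C$ and $b$ computable from the disc. For $d=1$, \eqref{eq:G} holds on compact sets that avoid $z=0$.

Finally, let $\psi_+$ and $\psi_-$ be suitable constant multiples of $\sqrt{zr}\,H^{(1)}_{d/2-1}(zr)$ and $\sqrt{zr}\,H^{(2)}_{d/2-1}(zr)$. Hankel's expansions \cite[Sec.~9.2]{AS} give, as $r\to\infty$,
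\begin{equation}\label{eq:psi}
\psi_\pm=e^{\pm\ii zr}\big(1+O(r^{-1})\big),\qquad\psi_\pm'=\pm\ii z\,e^{\pm\ii zr}\big(1+O(r^{-1})\big).
\end{equation}
These hold uniformly for $z$ in compact subsets of $\{z\ne0:|\arg z|<\pi\}$.

\end{document}
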